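\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\setlist{nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\card}{Card}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\textbf{A short proof of the oracle inequality for\\
over-penalized histogram selection}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saumard and Navarro showed that the histogram selected by a slightly inflated
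version of Akaike's Information Criterion (AIC) has a Kullback-Leibler loss
within a factor $1+O((\ln n)^{-1/2})$ of the best loss in the collection, even
when the log-density is unbounded. We give a short, self-contained proof. Its
only concentration tool is an elementary Chernoff bound for independent
variables, used three times. The proof needs fewer assumptions and also covers
AIC itself. We point out that one numerical condition in the original statement
lacks a factor, and we show by an example that this correction cannot be
omitted.

\medskip
\noindent\textbf{MSC 2010 subject classifications:} 62G07, 60E15.

\noindent\textbf{Key words and phrases:} model selection, AIC,
over-penalization, histogram, oracle inequality, Poissonization.
\end{abstract}

\section{Introduction}

Akaike's criterion \cite{Akaike} charges the log-likelihood of a model one unit
for each free parameter. It is meant to find a model with nearly minimal
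Kullback-Leibler (KL) loss. Histograms are a natural test case, since the
estimators are explicit while the number of parameters may grow almost as fast
as the sample size $n$.

The asymptotic behavior of AIC for histograms under KL loss was studied by Hall
\cite{Hall}. Nonasymptotic risk bounds are due to Castellan \cite{Castellan};
see also \cite[Chapter 7]{Massart}. Saumard \cite{Saumard} considered the
quasi-optimality of AIC over polynomial collections of partitions. Saumard and
Navarro \cite{SN} then added a small term to the AIC penalty, which they call
over-penalization. Their main result \cite[Theorem 3.2]{SN} bounds the KL loss
of the selected histogram by $1+L/\sqrt{\ln(n+1)}$ times the smallest loss in
the collection. It is stated for every $n$, with probability $1-(n+1)^{-2}$, and
for possibly unbounded densities. More recent KL oracle inequalities \cite{ALR}
allow dependent data, but use penalties that are larger by logarithmic factors.

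The only earlier proof of this theorem that we know is that of Saumard and
Navarro. It controls the chi-square statistic through the inequalities of
Bousquet \cite{Bousquet} and of Klein and Rio \cite{KR} for suprema of empirical
processes. It also develops Bernstein-type inequalities for log-densities,
margin relations with fractional exponents, and bounds on the dimensions of the
selected and oracle models.

Our starting point is that the assumptions force $n$ times the loss of
\emph{every} model to be at least a positive power of $n$. Errors of size
$(\ln n)^3/n$ are therefore harmless, and crude tools are enough. This gives the
following.

\begin{itemize}
\item We prove the oracle inequality, with the same rate and the same
probability, from one Chernoff bound, elementary properties of the Poisson law
and Taylor's formula. No result of \cite{SN} and no empirical process theory is
used.
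\item Three hypotheses are removed: the upper bound on the bias, the relation
between the bias exponents and the moments of the density, and the lower bound
on the over-penalization constant.
\item We make one necessary correction. As printed, the assumptions of \cite{SN}
allow the selected histogram to have an empty cell, hence an infinite loss, when
$n$ is small compared with the constants. We show that this is the only way the
statement can fail. We exclude it under a condition weaker than the one used in
the original proof.
\end{itemize}

The ingredients are classical. Comparing both the criterion and the loss with
one deterministic quantity is the usual route to asymptotic optimality
\cite{Shibata,Stone,Li}, and the reduction of the KL loss to a chi-square
statistic is used in \cite{Castellan,SN}. Lemma~\ref{lem:dev} is a truncation
argument in the manner of Fuk and Nagaev \cite{FN}. Passing to Poisson counts at
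the price of a factor $e\sqrt n$ is a textbook device \cite[Chapter 5]{MU}.
Canonne, Sun and Suresh \cite{CSS} combined it with truncation to study the KL
loss of the Laplace estimator, and theirs is the closest argument to our
Lemma~\ref{lem:chi}. Lemma~\ref{lem:var} is a simple relative of a bound of Wong
and Shen \cite[Theorem 5]{WS}; see also \cite{Kaji}.

Section~\ref{sec:frame} fixes the notation. Section~\ref{sec:results} states the
results and compares them with \cite{SN}. Section~\ref{sec:tools} states three
lemmas, and Section~\ref{sec:proofs} contains the proofs. All references to
statements in \cite{SN} concern its arXiv version.

\section{Statistical Framework and Notations}\label{sec:frame}

\subsection{Histogram Models}

The observations $\xi_1,\dots,\xi_n$ are independent with common law $P$, which
has a density $f_*$ with respect to a probability measure $\mu$ on
$\mathcal Z$. We write $P_n$ for the empirical measure, $Pg=\int g\,dP$, and
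$\K(f_*,f)=P\ln(f_*/f)$. Throughout,
\[
\ell=\ln(n+1),\qquad \eta=\ell^{-1/2}.
\]

A model $m$ in the finite collection $\M_n$ is given by a partition $\Lambda_m$
of $\mathcal Z$ into $D_m+1\ge2$ cells of positive probability. The projection
of $f_*$ and the maximum likelihood estimator are
\[
f_m=\sum_{I\in\Lambda_m}\frac{P(I)}{\mu(I)}\one_I,\qquad
\hat f_m=\sum_{I\in\Lambda_m}\frac{P_n(I)}{\mu(I)}\one_I .
\]
We set $Y_m=\ln(f_*/f_m)$, and we denote the bias, the loss and the empirical
loss by
\[
b_m=PY_m,\qquad R_m=\K(f_*,\hat f_m),\qquad \hat R_m=P_n\ln(f_*/\hat f_m).
\]
The expected count of a cell, its relative fluctuation and the chi-square
statistic are
\[
\lambda_I=nP(I),\qquad u_I=\frac{P_n(I)}{P(I)}-1,\qquad
Q_m=\sum_{I\in\Lambda_m}\lambda_Iu_I^2 .
\]
Since $\hat f_m=(1+u_I)f_m$ on $I$, we have
\begin{equation}\label{eq:id}
nR_m=nb_m-\sum_{I\in\Lambda_m}\lambda_I\ln(1+u_I),\qquad
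n\hat R_m=nP_nY_m-\sum_{I\in\Lambda_m}\lambda_I(1+u_I)\ln(1+u_I).
\end{equation}
Note that $\sum_I\lambda_Iu_I=0$, so that $R_m\ge b_m$. Also, $R_m=\infty$ if
some cell of $m$ is \emph{empty}, that is, contains no observation.

\subsection{Over-Penalization}

Given a penalty $\pen$, the selected model $\widehat m$ is any minimizer over
$\M_n$ of $-P_n\ln\hat f_m+\pen(m)$, or equivalently of $\hat R_m+\pen(m)$. The
penalty of \cite{SN} is
\begin{equation}\label{eq:pen}
\pen(m)=\bigl(1+\Delta\varepsilon_n^+(m)\bigr)\frac{D_m}{n},\qquad
\varepsilon_n^+(m)=\max\left\{\sqrt{\frac{D_m\ell}{n}},\
\sqrt{\frac{\ell}{D_m}},\ \frac{\ell}{D_m}\right\}.
\end{equation}
The value $\Delta=0$ gives AIC.

\section{Theoretical Guarantees}\label{sec:results}

We use the following set of assumptions \textbf{(H)}, in which
$\alpha\ge0$, $p>1$ and $c,J,C_-,\beta>0$ are constants.
\begin{description}
\item[(H1)] $\card(\M_n)\le n^\alpha$.
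\item[(H2)] $\lambda_I\ge c\ell^2$ for every cell $I$ of every model.
\item[(H3)] $\int f_*^p\,d\mu\le J$.
\item[(H4)] $b_m\ge C_-D_m^{-\beta}$ for every model.
\end{description}

\subsection{Concentration of the Loss and of the Criterion}

Both the loss and Akaike's criterion stay close to $\rho_m/n$, where
\[
\rho_m=nb_m+D_m/2 .
\]

\begin{proposition}\label{prop:conc}
Assume \textbf{\upshape(H)}. There are $n_1$ and $C$, depending only on the
constants in \textbf{\upshape(H)}, such that for $n\ge n_1$, with probability at
least $1-(n+1)^{-2}$, every $m\in\M_n$ satisfies
\[
|nR_m-\rho_m|\le C\eta\rho_m\qquad\text{and}\qquad
|n\hat R_m+D_m-\rho_m|\le C\eta\rho_m .
\]
\end{proposition}

\subsection{An Oracle Inequality}

To rule out empty cells for small samples we use the condition
\begin{equation}\tag{F}\label{eq:F}
\lambda_I\ge(\alpha+3)\ell\quad\text{for every cell $I$ of every model.}
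\end{equation}
It follows from (H2) as soon as $c\ell\ge\alpha+3$.

\begin{theorem}\label{thm:main}
Let $n\ge1$, and assume \textbf{\upshape(H)} and \eqref{eq:F}. There is an event
$\Omega_n$ of probability at least $1-(n+1)^{-2}$ on which, for every
$\Delta\ge0$, the model selected with the penalty \eqref{eq:pen} satisfies
\begin{equation}\label{eq:oracle}
\K(f_*,\hat f_{\widehat m})\le\left(1+\frac{L}{\sqrt{\ln(n+1)}}\right)
\min_{m\in\M_n}\K(f_*,\hat f_m).
\end{equation}
The constant $L$ depends only on $\Delta$ and on the constants in
\textbf{\upshape(H)}. Without \eqref{eq:F}, inequality \eqref{eq:oracle} still
holds on $\Omega_n$ whenever $\widehat m$ has no empty cell.
\end{theorem}

Theorem 3.2 of \cite{SN} asserts \eqref{eq:oracle}, with the same probability,
for $\Delta$ large enough and under the following set of assumptions
\textbf{(SA)}. Here $\tau=\sqrt3-\sqrt2$ and all the constants are positive.
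\begin{description}
\item[(P1)] $\card(\M_n)\le n^{\alpha_\M}$.
\item[(P2)] $D_m\le A_{\M,+}\,n/\ell^2\le n$.
\item[(Asm)] $\int f_*^p\,[(\ln f_*)^2\vee1]\,d\mu<\infty$ for some $p>1$, and
$f_*\ge A_{\min}$.
\item[(Alr)] $D_m\min_{I\in\Lambda_m}\mu(I)\ge A_\Lambda\ge
A_{\M,+}(\alpha_\M+6)/\tau$.
\item[(Ap)] $C_-D_m^{-\beta_-}\le b_m\le C_+D_m^{-\beta_+}$, with
$\beta_-\ge\beta_+$.
\end{description}
It also requires, for some $r\in(0,p-1)$, that
\begin{equation}\label{eq:beta}
\beta_-<\frac{p(1+\beta_+)}{1+p+r}\qquad\text{or}\qquad
\frac{p}{1+r}>\beta_-+\frac{\beta_-}{\beta_+}-1 .
\end{equation}

\begin{corollary}\label{cor:SN}
The assumptions \textbf{\upshape(SA)} imply \textbf{\upshape(H)}, so
Theorem~\ref{thm:main} applies for every $\Delta\ge0$ and without
\eqref{eq:beta}. If the last inequality in {\upshape(Alr)} is read as
\begin{equation}\label{eq:fix}
A_{\min}A_\Lambda\ge A_{\M,+}(\alpha_\M+6)/\tau,
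\end{equation}
then \eqref{eq:F} holds for every $n\ge1$. With {\upshape(Alr)} as printed,
\eqref{eq:F} holds whenever $A_{\min}\ell\ge\tau$.
\end{corollary}

Condition \eqref{eq:F} costs nothing in comparison with \cite{SN}. The proof
there invokes \cite[Theorem 3.1]{SN} with exponent $\alpha_\M+5$. The hypotheses
of that theorem imply $\lambda_I\ge(\alpha_\M+6)\ell/\tau$, which is stronger
than \eqref{eq:F}. They concern $P(I)$, however, while (Alr) concerns $\mu(I)$,
and the factor $A_{\min}$ was lost between the two. Without some such
correction the statement is false.

\begin{example}
Take $n=10^4$, let $\mu$ be the Lebesgue measure on $[0,1)$, and set
\[
f_*=\tfrac1n+\bigl(1-\tfrac1n\bigr)
\bigl(\one_{[1/2,3/4)}+3\cdot\one_{[3/4,1)}\bigr).
\]
Let $m_1$ consist of $[0,1/2)$ and its complement, and $m_2$ of $[1/4,3/4)$ and
its complement. Both biases are positive; let $C_-$ be the smaller and $C_+$ the
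larger. Then \textbf{(SA)} and \eqref{eq:beta} hold for $\M_n=\{m_1,m_2\}$ with
$\alpha_\M=\beta_\pm=r=1$, $p=3$, $A_\Lambda=1/2$, $A_{\M,+}=\tau/14$ and
$A_{\min}=1/n$. The cell $[0,1/2)$ has probability $1/(2n)$, and each cell of
$m_2$ has probability at least $1/4$. So, with probability at least
$1/2-2(3/4)^n$, the cell $[0,1/2)$ is empty and $m_2$ has no empty cell. On this
event $\hat f_{m_1}=2>\hat f_{m_2}$ at every observation. The two penalties are
equal, so $\widehat m=m_1$ for every $\Delta$, while $R_{m_1}=\infty>R_{m_2}$.
\end{example}

It is conjectured in \cite{SN} that AIC cannot achieve a control such as
\eqref{eq:oracle} for all sample sizes. The case $\Delta=0$ of
Theorem~\ref{thm:main} shows that it can, as long as $L$ is left unspecified, as
it is both there and here. This does not bear on the practical gains reported in
\cite{SN}. We also do not recover the finer deviation bounds for a single model
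obtained in that paper, which \eqref{eq:oracle} does not require.

\section{Probabilistic and Analytical Tools}\label{sec:tools}

\subsection{A Deviation Inequality}

\begin{lemma}\label{lem:dev}
Let $X_1,\dots,X_k$ be independent with $\sum_i\E X_i^2\le v$, and let
$S=\sum_i(X_i-\E X_i)$. For all $M,x>0$,
\[
\PP\Bigl(\max_i|X_i|\le M\ \text{ and }\ |S|>\frac vM+Mx\Bigr)\le2e^{-x}.
\]
\end{lemma}

The variables need not be bounded. The bound $M$ is part of the event, so there
is no truncation bias to estimate.

\subsection{The Chi-Square Statistic}

\begin{lemma}\label{lem:chi}
Suppose that $\lambda_I\ge1$ for all $I\in\Lambda_m$, and let $k=D_m+1$. For all
$M,x>0$,
\[
\PP\Bigl(\max_{I\in\Lambda_m}\lambda_Iu_I^2\le M\ \text{ and }\
|Q_m-k|>\frac{4k}{M}+Mx\Bigr)\le2e\sqrt n\,e^{-x}.
\]
\end{lemma}

\subsection{A Margin-Like Relation}

\begin{lemma}\label{lem:var}
Let $Y$ be a real random variable with $\E e^{-Y}\le1$ and $\E e^{s|Y|}\le B$
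for some $s,B>0$. For every $h\ge2$,
\[
\E Y^2\le2h\,\E Y+8s^{-2}Be^{-sh/2}.
\]
\end{lemma}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs Related to Section~\ref{sec:tools}}

\begin{proof}[Proof of Lemma~\ref{lem:dev}]
For all real $t$ we have $e^t\one_{\{|t|\le1\}}\le1+t+t^2$. Hence
\[
\E\bigl[e^{X_i/M}\one_{\{|X_i|\le M\}}\bigr]\le
\exp\bigl(\E X_i/M+\E X_i^2/M^2\bigr).
\]
By independence, $\exp(S/M-v/M^2)\one_{\{\max_i|X_i|\le M\}}$ has mean at most
$1$. Apply Markov's inequality at level $e^x$, and repeat with the variables
$-X_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chi}]
Let $(N_I)_{I\in\Lambda_m}$ be independent Poisson variables with means
$\lambda_I$. The variables $X_I=(N_I-\lambda_I)^2/\lambda_I$ have $\E X_I=1$ and
$\E X_I^2=3+1/\lambda_I\le4$. By Lemma~\ref{lem:dev}, the event of the
statement, with $N_I$ in place of $nP_n(I)$, has probability at most $2e^{-x}$.
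Conditionally on $\sum_IN_I=n$, the vector $(N_I)$ has the law of $(nP_n(I))$.
The conditioning event has probability $e^{-n}n^n/n!\ge1/(e\sqrt n)$, which
gives the result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Let $\psi(y)=e^{-y}-1+y\ge0$. The ratio
$\psi(y)/y^2=\int_0^1(1-t)e^{-ty}\,dt$ decreases in $y$, and its value at $h$ is
at least $(h-1)/h^2\ge1/(2h)$. So $y^2\le2h\psi(y)$ for $y\le h$. For $y>h$ we
have $y^2\le8s^{-2}e^{sy/2}\le8s^{-2}e^{sy-sh/2}$. Thus
\[
Y^2\le2h\psi(Y)+8s^{-2}e^{s|Y|-sh/2}.
\]
Take expectations and use $\E\psi(Y)\le\E Y$.
\end{proof}

\subsection{Proofs Related to Section~\ref{sec:results}}

The constants implied by $O(\cdot)$, and the meaning of ``$n$ large'', depend
only on the constants in \textbf{(H)}. According to whether or not
$D_m\le n^{1/(1+\beta)}$, we get from (H4) that
$\rho_m\ge\min(C_-,1/2)\,n^{1/(1+\beta)}$. Hence, uniformly in $m$,
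\begin{equation}\label{eq:absorb}
\ell^3=O(\eta\rho_m).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
Let $n$ be large, fix $m$, and put $x=(\alpha+4)\ell$. By (H2),
$\lambda_I\ge\ell\ge1$ for every cell. In particular $m$ has at most $n$ cells,
and $f_m\ge1/n$ because $\mu(I)\le1$.

\smallskip\noindent\emph{The cells.}
Apply Lemma~\ref{lem:dev} to $X_i=\one_I(\xi_i)$, with $v=\lambda_I$ and
$M=\sqrt{\lambda_I/\ell}\ge1$. Outside an event of probability at most
$2ne^{-x}$, all the cells of $m$ satisfy
$|\lambda_Iu_I|\le(\alpha+5)\sqrt{\lambda_I\ell}$. Then
$\lambda_Iu_I^2\le(\alpha+5)^2\ell\le\ell^2$, and by (H2),
\begin{equation}\label{eq:u}
\max_I|u_I|=O(\eta),\qquad\text{so that}\qquad\max_I|u_I|\le1/2 .
\end{equation}

\noindent\emph{The chi-square statistic.}
Apply Lemma~\ref{lem:chi} with $M=\ell^2$, and use \eqref{eq:absorb}. Outside a
further event of probability at most $2e\sqrt n\,e^{-x}$,
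\begin{equation}\label{eq:Q}
Q_m=D_m+O(D_m/\ell^2+\ell^3)=D_m+O(\eta\rho_m).
\end{equation}

\noindent\emph{The bias.}
We have $Pe^{-Y_m}\le\int f_m\,d\mu=1$ and
$Pe^{(p-1)Y_m}=\int f_*^pf_m^{1-p}\,d\mu\le Jn^{p-1}$. With $s=\min(1,p-1)$ it
follows that $Pe^{s|Y_m|}\le B:=1+Jn^{p-1}$. Lemma~\ref{lem:var} with
$h=2p\ell/s$ gives
\[
nPY_m^2=O(\ell\,nb_m+1),
\]
and Markov's inequality gives
$\PP(\max_i|Y_m(\xi_i)|>\ell^2)\le nBe^{-s\ell^2}\le e^{-x}$. Now apply
Lemma~\ref{lem:dev} to $X_i=Y_m(\xi_i)$ with $M=\ell^2$, and use
\eqref{eq:absorb}. Outside an event of probability at most $3e^{-x}$,
\begin{equation}\label{eq:Y}
nP_nY_m=nb_m+O(nb_m/\ell+\ell^3)=nb_m+O(\eta\rho_m).
\end{equation}

\noindent\emph{Conclusion.}
By (H1), the exceptional events of all the models have total probability at most
$n^\alpha(2n+2e\sqrt n+3)e^{-x}\le(n+1)^{-2}$. We work outside them. For
$|u|\le1/2$,
\[
\ln(1+u)=u-u^2/2+O(|u|^3),\qquad(1+u)\ln(1+u)=u+u^2/2+O(|u|^3).
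\]
Insert these expansions in \eqref{eq:id}. The linear terms sum to zero, and the
cubic terms are $O(\eta Q_m)$ by \eqref{eq:u}. With \eqref{eq:Q} and
\eqref{eq:Y} we obtain
\begin{align*}
nR_m&=nb_m+Q_m/2+O(\eta Q_m)=\rho_m+O(\eta\rho_m),\\
n\hat R_m&=nP_nY_m-Q_m/2+O(\eta Q_m)=\rho_m-D_m+O(\eta\rho_m).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\ge n_1$, let $\Omega_n$ be the event of Proposition~\ref{prop:conc}. All
losses are finite on it, so no cell is empty. For $n<n_1$, let $\Omega_n$ be the
event that no cell is empty if \eqref{eq:F} holds, and the sure event otherwise.
Under \eqref{eq:F} we have $\lambda_I\ge1$, so there are at most $n^{\alpha+1}$
cells in all, and each is empty with probability at most
$e^{-\lambda_I}\le(n+1)^{-\alpha-3}$. Thus $\PP(\Omega_n)\ge1-(n+1)^{-2}$ in
every case. It remains to prove \eqref{eq:oracle} on $\Omega_n$ when
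$\widehat m$ has no empty cell.

\smallskip\noindent\emph{Large $n$.}
Summing (H2) over the cells gives $D_m\le n/(c\ell^2)$. Since
$\sqrt{D_m\ell}\le\eta D_m+\ell^{3/2}$, we get from \eqref{eq:absorb} that
\[
D_m\varepsilon_n^+(m)\le\frac{D_m}{\sqrt{c\ell}}+\sqrt{D_m\ell}+\ell
=O(\eta\rho_m).
\]
So, for $n\ge n_1$, Proposition~\ref{prop:conc} places both $nR_m$ and
$n(\hat R_m+\pen(m))$ in the interval $[(1-t)\rho_m,(1+t)\rho_m]$ for every $m$,
where $t=C'\eta$ and $C'$ depends only on $\Delta$ and \textbf{(H)}. Choose
$n_2\ge n_1$ such that $t\le1/2$ for all $n\ge n_2$. For such $n$ and any $m$,
the definition of $\widehat m$ gives $(1-t)\rho_{\widehat m}\le(1+t)\rho_m$, and
therefore
\[
R_{\widehat m}\le\Bigl(\frac{1+t}{1-t}\Bigr)^2R_m\le(1+16C'\eta)R_m .
\]

\noindent\emph{Bounded $n$.}
Let $n<n_2$. As $\widehat m$ has no empty cell, $\hat f_{\widehat m}\ge1/n$.
Using $\ln f_*\le f_*^{p-1}/(p-1)$ and $D_m\le n/(c\ell^2)$, we find
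\[
R_{\widehat m}\le\frac{J}{p-1}+\ln n_2,\qquad
R_m\ge b_m\ge C_-\Bigl(\frac{c(\ln2)^2}{n_2}\Bigr)^{\beta}
\quad\text{for every }m .
\]
Hence $R_{\widehat m}/\min_mR_m$ is at most a constant $K$ depending only on
$\Delta$ and \textbf{(H)}. The value $L=\max(16C',K\sqrt{\ln n_2})$ covers both
cases.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SN}]
By (Asm), (Alr) and (P2), $\lambda_I\ge nA_{\min}A_\Lambda/D_m\ge c\ell^2$ with
$c=A_{\min}A_\Lambda/A_{\M,+}$. The rest of \textbf{(H)} is immediate, with
$\alpha=\alpha_\M$ and $\beta=\beta_-$. Under \eqref{eq:fix} we have
$c\ell\ge(\alpha+6)\ell/\tau\ge\alpha+6$, because $\ell\ge\ln2>\tau$. Under
(Alr) as printed we have $c\ell\ge(\alpha+6)A_{\min}\ell/\tau$, which is at
least $\alpha+6$ when $A_{\min}\ell\ge\tau$. In both cases \eqref{eq:F} follows.
\end{proof}

\end{document}
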